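\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of an explicit bound for the asymptotic distribution of the likelihood ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the Anastasiou--Reinert bound on the distance between the likelihood ratio statistic and its chisquare limit. The proof consists of completing a square and of one Lindeberg replacement; no Stein equation is needed. The resulting bound is smaller than the original one and asks for three moments of the score instead of five. Two examples follow. One treats exponential samples, and the other shows that a pair of absolute value signs missing from the original statement cannot be omitted.
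\end{abstract}

\section{Introduction}

By the theorem of \citet{Wilks}, twice the log-likelihood ratio for testing $r$ constraints in a regular parametric model has a limiting $\chi^2_r$ distribution under the null hypothesis. As a test is carried out at a fixed sample size, one would like to know the error in this approximation. \citet{AR18} bounded it explicitly, for independent and identically distributed (i.i.d.) data and test functions with two bounded derivatives. The purpose of this paper is to prove their Theorem 2.1 by elementary means. Statements and constants attributed to them are those of the June 2018 preprint; a revised version was published as \citet{AR20}.

The argument runs as follows. Let $\bX_1,\dots,\bX_n$ be i.i.d.\ with density or mass function $f(\cdot|\theta)$, where $\theta\in\Theta\subset\RR^d$, and put $\ell(\theta)=\sum_i\log f(\bX_i|\theta)$. For some $1\le r\le d$, the true parameter $\theta_0$ lies in the null set $\Theta_0=\{\theta\in\Theta:\theta_1=\dots=\theta_r=0\}$. If $\hat\theta$ and $\hat\theta^{\rm res}$ maximise $\ell$ over $\Theta$ and $\Theta_0$, the statistic is
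\begin{gather*}
-2\log\Lambda=2\log T_1-2\log T_2,\\
\log T_1=\ell(\hat\theta)-\ell(\theta_0),\qquad \log T_2=\ell(\hat\theta^{\rm res})-\ell(\theta_0).
\end{gather*}
Completing the square expresses each of $2\log T_1$ and $2\log T_2$ as a quadratic form in the score plus an exact remainder. The two forms differ by $|W|^2$, where $W$ is a normalised sum of i.i.d.\ vectors in $\RR^r$ with identity covariance. We then replace the summands of $W$ by Gaussian vectors, one at a time. This ordinarily costs three derivatives of the test function, but the Gaussian vectors already inserted supply one of them.

The proof in \citet{AR18} expands $\ell$ about $\hat\theta$, re-expands the Hessian about $\theta_0$, and passes through a Wald-type form. It tracks four remainders in each of the two models, and controls conditional moments by a lemma of \citet{A18}. For the chisquare step it quotes Theorem 2.3 of \citet{GR}, which in turn rests on the estimates of \citet{Gaunt} for derivatives of solutions of a multivariate Stein equation. None of these results is used here. Propositions \ref{prop:square} and \ref{prop:chi} replace them and are proved in full.

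Both devices in our proof are classical. Comparing the maximum of a log-likelihood with that of its quadratic approximation is the basis of the finite-sample Wilks expansions of \citet{Spok} and \citet{AS}. The replacement method is due to \citet{Lind}. Smoothing by the accumulated Gaussian part goes back to \citet{Berg} and \citet{Bolt}; see \citet{Guo} for a recent use. The contribution here is to arrange these ideas so that they yield the whole Anastasiou--Reinert bound, constants included. The decomposition into $T_1$ and $T_2$, the localisation, and the moments in which the remainder is expressed are taken from \citet{AR18}.

Central limit bounds for test functions with bounded second derivatives, as in \citet{Raic}, do not apply directly, because $x\mapsto h(|x|^2)$ can have an unbounded Hessian. Stein's method for such functions is refined in \citet{GS}, and for the chisquare law itself in \citet{GPR}. For logistic regression, finite-sample results of a different kind are given by \citet{CPZ}.

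Section \ref{sec:general} states and proves the general result. Section \ref{sec:examples} contains the two examples, which play no part in the proof.

\section{The general result}\label{sec:general}

Expectations are taken under $\theta_0$. For vectors, $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the Euclidean, $\ell^1$ and maximum norms. For a random variable, $\|\zeta\|_p=(\EE|\zeta|^p)^{1/p}$. The class $C_b^2(\RR)$ consists of the twice differentiable $h$ for which the supremum norms $\|h\|$, $\|h'\|$, $\|h''\|$ are finite, and
\[
H=\|h'\|+\|h''\|.
\]

\subsection{The regularity assumptions}

\begin{itemize}
\item[(A1)] The set $\Theta$ is open, $\ell$ is three times continuously differentiable, and the estimators $\hat\theta$ and $\hat\theta^{\rm res}$ exist.
\item[(A2)] The scores $\bY_i=\nabla\log f(\bX_i|\theta_0)$ have mean zero, finite third moments and a positive definite covariance matrix $I$. Moreover $\EE\nabla^2\log f(\bX_1|\theta_0)=-I$.
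\item[(A3)] For some $\epsilon>0$ the cube $\{|\theta-\theta_0|_\infty<\epsilon\}$ lies in $\Theta$, and on it $|\partial_j\partial_k\partial_l\ell|\le M_{jkl}$, where the $M_{jkl}$ are functions of the sample. The restriction of $\ell$ to $\Theta_0$ satisfies the same condition with functions $M^*_{jkl}$.
\end{itemize}
These are among the hypotheses of \citet{AR18}, whose condition (R.C.4) is understood to say that the score is centred. Their fifth moments of the score are not required.

Partition $I$ after the first $r$ coordinates, and define the standardised efficient scores $\bV_i\in\RR^r$ by
\begin{gather*}
I=\begin{pmatrix}A&B\\B\tp&C\end{pmatrix},\qquad U=(A-BC^{-1}B\tp)^{-1},\qquad D=BC^{-1},\\
P=U^{1/2}\begin{pmatrix}\mathrm{Id}_r&-D\end{pmatrix},\qquad \bV_i=P\bY_i,\qquad \beta=\EE|\bV_1|^3 .
\end{gather*}
Next put
\[
J=I^{-1},\qquad Q=\hat\theta-\theta_0,\qquad T=\nabla^2\ell(\theta_0)+nI,\qquad \cE=\{|Q|_\infty<\epsilon\}.
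\]
Let $\sigma_{jk}^2$ be the variance of $\partial_j\partial_k\log f(\bX_1|\theta_0)$, and let $\|\zeta\|_{p,\cE}=\EE(|\zeta|^p\mid\cE)^{1/p}$, read as $0$ if $\PP(\cE)=0$. With all indices summed over $1,\dots,d$, and with $0\cdot\infty=0$, set
\begin{align*}
\kappa_1&=n\sum\sigma_{jk}\|Q_jQ_k\|_2,\\
\kappa_2&=\sum|J_{lm}|\,\sigma_{lj}\|Q_j\|_6\|Q_k\|_6\|T_{mk}\|_6,\\
\kappa_3&=\sqrt n\sum\|Q_jQ_kQ_l\|_2\|M_{jkl}\|_{2,\cE},\\
\kappa_4&=\frac1{\sqrt n}\sum|J_{kq}|\,\|Q_jQ_lQ_s\|_2\|T_{kj}\|_{4,\cE}\|M_{qsl}\|_{4,\cE},\\
\kappa_5&=\frac1{4\sqrt n}\sum|J_{qb}|\,\|Q_kQ_sQ_jQ_l\|_2\|M_{bsk}\|_{4,\cE}\|M_{qjl}\|_{4,\cE}.
\end{align*}
A star marks the same quantity for the null model, which has $d-r$ parameters and information matrix $C$. When $r=d$, starred terms are absent.

In this notation, the constants of \citet{AR18} are
\begin{equation}\label{K12}
K_1=3\kappa_1+\kappa_2,\qquad
K_2=\frac{2\sqrt n\,\|h\|}{\epsilon^2}\,\EE|Q|^2+\|h'\|\Big(\frac73\kappa_3+\kappa_4+\kappa_5\Big)
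\end{equation}
(see Remark \ref{rem}(1) concerning $\kappa_2$), together with
\begin{equation}\label{R}
R=c\min_{1\le s\le d}\Big[\EE|N_s|\sum_{j,k,l}\big\{\Psi_{8,s}(Y_jY_kY_l)+2|I_{jk}|\,\Psi_{16,s}(Y_l)\big\}\Big].
\end{equation}
Here $Y_1,\dots,Y_d$ are the coordinates of $\bY_1$, and $c$ is the largest absolute row sum occurring in $U$, $D\tp U$ and $D\tp UD$. Further, $N=I^{-1/2}Z$ with $Z$ standard normal in $\RR^d$, and
\[
\Psi_{\alpha,s}(\zeta)=\EE|\zeta|+\alpha cd\sum_{t=1}^d\Big(4I_{tt}\EE|\zeta|+\frac4n\EE|\zeta Y_t^2|+\frac{\EE|N_sZ_t^2|}{\EE|N_s|}\EE|\zeta|\Big).
\]

\begin{theorem}\label{thm}
Assume (A1)--(A3), let $h\in C_b^2(\RR)$ and $K\sim\chi^2_r$, and write $\Gamma=\kappa_1+\kappa_2+\frac13\kappa_3+\kappa_4+\kappa_5$. Then
\begin{equation}\label{new}
|\EE h(-2\log\Lambda)-\EE h(K)|\le\frac{32H\beta}{\sqrt n}+\frac{\|h'\|}{\sqrt n}(\Gamma+\Gamma^*)+\frac{2\|h\|}{\epsilon^2}\,\EE\big(|Q|^2+|Q^*|^2\big).
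\end{equation}
Moreover $R\ge25\sqrt{dr}\,\beta$. In particular the bound of Anastasiou and Reinert holds:
\begin{equation}\label{old}
|\EE h(-2\log\Lambda)-\EE h(K)|\le\frac{2HR}{\sqrt n}+\frac{\|h'\|(K_1+K_1^*)+K_2+K_2^*}{\sqrt n}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
\textbf{(1)} The preprint prints $J_{lm}$ in place of $|J_{lm}|$ in $\kappa_2$, although it has the absolute values in $\kappa_4$ and $\kappa_5$. Its own derivation of that term needs them, and Section \ref{sec:sign} shows that \eqref{old} is false without them. Apart from this correction, \eqref{old} is its Theorem 2.1.

\textbf{(2)} Since $\beta\le r^{3/2}\max_j\EE|(\bV_1)_j|^3$, the first term of \eqref{new} has no explicit dependence on the number of nuisance parameters.

\textbf{(3)} For fixed $d$, the bound \eqref{new} is $\mathcal O(n^{-1/2})$ whenever $\|Q_j\|_8=\mathcal O(n^{-1/2})$, $\|T_{jk}\|_6=\mathcal O(n^{1/2})$ and $\|M_{jkl}\|_{4,\cE}=\mathcal O(n)$ in both models.
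\end{remark}

\subsection{Proof of Theorem \ref{thm}}

The first step holds for each sample separately, and the second does not involve the likelihood. The third step combines them, and the fourth compares constants.

\subsubsection{The approximation for $2\log T_1$ and $2\log T_2$}

Write $S=\nabla\ell(\theta_0)=\sum_i\bY_i$, and put
\[
\Delta=2\log T_1-\frac1nS\tp JS,\qquad a_k=\sum_j|T_{kj}Q_j|,\qquad b_k=\sum_{j,l}M_{kjl}|Q_jQ_l| .
\]

\begin{proposition}\label{prop:square}
On the event $\cE$,
\begin{equation}\label{Delta}
|\Delta|\le\sum_k|Q_k|\Big(a_k+\frac{b_k}3\Big)+\frac1n\sum_{k,q}|J_{kq}|\Big(a_k+\frac{b_k}2\Big)\Big(a_q+\frac{b_q}2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi(u)=\ell(\theta_0+u)-\ell(\theta_0)-S\tp u+\frac n2u\tp Iu$. As $\nabla\ell(\hat\theta)=0$, we have $\nabla\phi(Q)=nIQ-S$. Multiplying out gives the identity
\[
\Delta=2\phi(Q)-\frac1n\nabla\phi(Q)\tp J\,\nabla\phi(Q).
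\]
Now $\phi(0)=0$, $\nabla\phi(0)=0$ and $\nabla^2\phi(0)=T$. On $\cE$, the third derivatives of $\phi$ are bounded by the $M_{jkl}$ along the segment from $0$ to $Q$. Hence, by Taylor's theorem,
\[
|2\phi(Q)|\le\sum_k|Q_k|\Big(a_k+\frac{b_k}3\Big),\qquad |\partial_k\phi(Q)|\le a_k+\frac{b_k}2 .\qedhere
\]
\end{proof}

The proposition applies equally to the null model. There the score $S^*$ consists of the last $d-r$ coordinates of $S$, and $\Delta^*=2\log T_2-\frac1nS^{*\intercal}C^{-1}S^*$. The block inversion formula gives $S\tp JS-S^{*\intercal}C^{-1}S^*=|PS|^2$, so that
\begin{equation}\label{split}
-2\log\Lambda=|W|^2+\Delta-\Delta^*,\qquad W=\frac1{\sqrt n}\sum_{i=1}^n\bV_i .
\end{equation}
The $\bV_i$ are centred, with covariance $PIP\tp=U^{1/2}(A-BC^{-1}B\tp)U^{1/2}=\mathrm{Id}_r$.

\subsubsection{The chisquare approximation}

\begin{proposition}\label{prop:chi}
Let $\bV_1,\dots,\bV_n$ be i.i.d.\ vectors in $\RR^r$ with mean zero, identity covariance and $\beta=\EE|\bV_1|^3<\infty$, and let $W=n^{-1/2}\sum_i\bV_i$. For $h\in C_b^2(\RR)$ and $K\sim\chi^2_r$,
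\[
|\EE h(|W|^2)-\EE h(K)|\le\frac{32H\beta}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
Put $F(x)=h(|x|^2)$, and let $Z$ be standard normal in $\RR^r$, independent of the $\bV_i$. For $0\le k\le n-1$ set
\[
\tau_k=\sqrt{k/n},\qquad W^{(k)}=\frac{\bV_1+\dots+\bV_{n-1-k}}{\sqrt n}+\tau_kZ,\qquad G_k(v)=\EE F(W^{(k)}+v).
\]
The first two derivatives of $F$ grow at most quadratically, so $G_k$ may be differentiated twice under the expectation. Let $\rho_k$ be $G_k$ minus its second order Taylor polynomial at $0$.

We have $\EE G_k(Z/\sqrt n)=\EE G_{k+1}(\bV_1/\sqrt n)$ for $k<n-1$, and $\bV_1$ and $Z$ share their first two moments. Telescoping therefore gives
\begin{equation}\label{tele}
\EE h(|W|^2)-\EE h(K)=\sum_{k=0}^{n-1}\EE\big[\rho_k(\bV_1/\sqrt n)-\rho_k(Z/\sqrt n)\big].
\end{equation}
To estimate $\rho_k(v)$, fix $v\ne0$, write $\partial_v=v\tp\nabla$, and put
\[
p(x)=2\|h'\||v|^2+4\|h''\|(x\tp v)^2 .
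\]

\emph{A quadratic bound.} Direct differentiation gives $|\partial_v^2F(x)|\le p(x)$. In $F(x+v)=h(|x|^2+2x\tp v+|v|^2)$, drop $|v|^2$ from the argument at a cost of $\|h'\||v|^2$, and then expand $h$ about $|x|^2$. This gives $|F(x+v)-F(x)-\partial_vF(x)|\le\frac12p(x)$. Since $\EE(v\tp W^{(k)})^2\le|v|^2$, it follows that
\begin{equation}\label{quad}
|\rho_k(v)|\le\EE p(W^{(k)})\le4H|v|^2 .
\end{equation}

\emph{A cubic bound.} We claim that
\begin{equation}\label{cub}
|\rho_k(v)|\le4H|v|^3/\tau_k\qquad(k\ge1).
\end{equation}
For $|v|>\tau_k$ this follows from \eqref{quad}. Let $|v|\le\tau_k$ and $0\le t\le1$. Placing the third derivative on the density of $\tau_kZ$ gives
\[
\partial_v^3G_k(tv)=\tau_k^{-1}\,\EE\big[(v\tp Z)\,\partial_v^2F(W^{(k)}+tv)\big].
\]
Write $v\tp Z=|v|\gamma$ and $v\tp(W^{(k)}+tv)=|v|(\zeta+\tau_k\gamma)$. Then $\gamma$ is standard normal and independent of $\zeta$, and $\EE\zeta^2\le1-\tau_k^2+|v|^2\le1$. Hence
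\[
\EE\big[|\gamma|(\zeta+\tau_k\gamma)^2\big]=\EE|\gamma|\,\EE\zeta^2+\tau_k^2\,\EE|\gamma|^3\le3 .
\]
With $|\partial_v^2F|\le p$, this yields $|\partial_v^3G_k(tv)|\le12H|v|^3/\tau_k$, and Taylor's theorem gives \eqref{cub}.

Now use \eqref{quad} for $k=0$ and \eqref{cub} for $k\ge1$. As $\sum_{k=1}^{n-1}\tau_k^{-1}\le2n$, the absolute value of \eqref{tele} is at most
\[
4H\Big(\frac{2r}n+\frac{2(\beta+\EE|Z|^3)}{\sqrt n}\Big).
\]
Finally, $r\le r^{3/2}\le\beta$ by Jensen's inequality, and $\EE|Z|^3\le(\EE|Z|^2\,\EE|Z|^4)^{1/2}=r\sqrt{r+2}\le2\beta$.
\end{proof}

\subsubsection{The remainder terms}

On $\cE\cap\cE^*$ use the Lipschitz bound for $h$, and elsewhere use $2\|h\|$. Then \eqref{split} and Proposition \ref{prop:chi} give
\begin{multline}\label{master}
|\EE h(-2\log\Lambda)-\EE h(K)|\le\frac{32H\beta}{\sqrt n}+\|h'\|\,\EE\big(|\Delta|\ind_{\cE}+|\Delta^*|\ind_{\cE^*}\big)\\
+2\|h\|\big(\PP(\cE^c)+\PP(\cE^{*c})\big).
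\end{multline}
By Markov's inequality, $\PP(\cE^c)\le\epsilon^{-2}\EE|Q|^2$. Also $\|\zeta\ind_\cE\|_p\le\|\zeta\|_{p,\cE}$ for every $\zeta$, and $\|T_{jk}\|_2=\sqrt n\,\sigma_{jk}$ because $T_{jk}$ is a sum of $n$ centred i.i.d.\ terms. Multiply \eqref{Delta} by $\ind_\cE$, expand it into five sums, and apply H\"older's inequality to each summand:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
\text{sum}&\text{exponents}&\text{bound on the expectation over }\cE\\\hline
\sum|Q_k|a_k&2,2&\kappa_1/\sqrt n\\
\frac1n\sum|J_{kq}|a_ka_q&2,6,6,6&\kappa_2/\sqrt n\\
\frac13\sum|Q_k|b_k&2,2&\kappa_3/(3\sqrt n)\\
\frac1n\sum|J_{kq}|a_kb_q&2,4,4&\kappa_4/\sqrt n\\
\frac1{4n}\sum|J_{kq}|b_kb_q&2,4,4&\kappa_5/\sqrt n
\end{array}
\]
Thus $\EE|\Delta|\ind_\cE\le\Gamma/\sqrt n$. The same estimates hold in the null model, and \eqref{new} follows.

\subsubsection{Comparison of the constants}

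Every entry of
\[
P\tp P=\begin{pmatrix}U&-UD\\-D\tp U&D\tp UD\end{pmatrix}
\]
is at most $c$ in absolute value, so $|\bV_1|^2\le c|\bY_1|_1^2$. Consequently
\[
\beta\le c^{3/2}\,\EE|\bY_1|_1^3,\qquad r=\EE|\bV_1|^2\le cd\tr I .
\]
Each eigenvalue of $J$ is at least $1/\tr I$, so $\EE|N_s|=\sqrt{2J_{ss}/\pi}\ge\sqrt{2/(\pi\tr I)}$ for all $s$. All terms in \eqref{R} are nonnegative. Keeping only those in $\Psi_{8,s}$ which contain $I_{tt}$,
\[
R\ge\sqrt{\frac2{\pi\tr I}}\cdot32c^2d\,(\tr I)\,\EE|\bY_1|_1^3\ge32\sqrt{\frac2\pi}\;d\sqrt{c\tr I}\;\beta\ge25\sqrt{dr}\,\beta .
\]
In particular $32\beta\le2R$. By \eqref{K12}, the other terms of \eqref{new} are at most their counterparts in \eqref{old}. This completes the proof of Theorem \ref{thm}.\hfill$\blacksquare$

\section{Examples}\label{sec:examples}

\subsection{A single parameter: the exponential distribution}

Here $d=r=1$, and the null hypothesis specifies the mean $\theta_0$. A translation of the parameter puts this in the form considered above.

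\begin{corollary}\label{cor}
For i.i.d.\ exponential observations with mean $\theta_0$, $h\in C_b^2(\RR)$ and $K\sim\chi^2_1$,
\[
|\EE h(-2\log\Lambda)-\EE h(K)|\le\frac{82\|h'\|+78\|h''\|}{\sqrt n}+\frac{8\|h\|}n .
\]
\end{corollary}

\begin{remark}
The bound is free of $\theta_0$, as is the law of $\Lambda$. For $h(x)=1/(x^2+2)$ and $n=10^5$ it is below $0.19$. The value reported for this case by \citet{AR18}, with $\theta_0=3$, is $1.216$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
We use \eqref{master} with $\epsilon=\theta_0/2$. Here $\bV_i=\bX_i/\theta_0-1$, so $\beta=12/e-2$ and $32\beta<78$. Let $x=\hat\theta/\theta_0-1$, the average of the $\bV_i$. Then $\EE x^2=1/n$ and $\EE x^4\le9/n^2$, whence $\EE|x|^3\le3n^{-3/2}$. On $\cE=\{|x|<1/2\}$,
\[
|\Delta|=2n\,\big|x-\tfrac12x^2-\log(1+x)\big|\le\tfrac43n|x|^3 .
\]
Therefore $\EE|\Delta|\ind_\cE\le4/\sqrt n$, while $\PP(\cE^c)\le4/n$.
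\end{proof}

\subsection{Two parameters: the absolute values in $\kappa_2$}\label{sec:sign}

This example justifies Remark \ref{rem}(1). Take $n=1$, $d=r=2$, $\Theta=\RR^2$, $\theta_0=0$, $\epsilon=1$ and $I=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. For $\lambda\ge2$, let the observation $(y,u)\in\RR^2\times[0,1]^2$ have log-density
\[
\ell(\theta)=\text{const}-\tfrac12(y-\theta)\tp I(y-\theta)-\sum_{j=1}^2\big\{\theta_j^2g_j+\psi_j(\theta_j^2)\big\},
\]
where
\[
g_1=\tfrac14\ind\{u_1<\tfrac12\},\qquad g_2=\lambda\ind\{u_2<\lambda^{-5}\},\qquad \psi_j(s)=\log\int_0^1e^{-sg_j}\,du_j .
\]
For $s\ge0$ we have $-\frac18\le\psi_j'\le0\le\psi_j''$, and $\psi_j''$ and $\psi_j'''$ are bounded uniformly in $\lambda$. Hence $\nabla^2\ell\le-\frac34\mathrm{Id}_2$, the maximiser is unique, and the $M_{jkl}$ can be taken to be constants independent of $\lambda$. The model is smooth and identifiable and its scores have all moments, so the hypotheses of \citet{AR18} hold.

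The score at $0$ is $Iy$, with covariance $I$, and $T=-2\operatorname{diag}(g_j-\EE g_j)$. Strong concavity gives $|Q|\le\frac43|Iy|$. Thus, uniformly in $\lambda$, each moment of $Q$ is bounded and $\PP(\cE)$ is bounded away from $0$. Since $\|g_2\|_4=\lambda^{-1/4}$, every term on the right of \eqref{old} other than $\kappa_2$ stays bounded as $\lambda\to\infty$.

The event $\{g_1=g_2=0\}$ is independent of $y$ and has probability at least $\frac14$. On it the likelihood equations give $|y-Q|\le|Q|/4$, and so $|y-Q|\le|y|/3$. Considering $y$ near $(1,1)$ shows that $\|Q_1\|_6$ and $\|Q_2\|_6$ are bounded away from $0$. With $J_{lm}$ in place of $|J_{lm}|$, the sum $\kappa_2$ becomes
\[
\mathcal O(1)+\tfrac13\big(2\sigma_{22}\|Q_2\|_6-\sigma_{11}\|Q_1\|_6\big)\|Q_2\|_6\|T_{22}\|_6 .
\]
This tends to $-\infty$, because $\sigma_{11}=\frac14$, $\sigma_{22}\to0$ and $\|T_{22}\|_6\sim2\lambda^{1/6}$. For nonconstant $h$ and large $\lambda$, the right side of \eqref{old} would then be negative.

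\end{document}
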